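\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[A short proof for the sum of persistence barcodes]
{A Short Proof of the Limit Theorems for the Sum of Persistence Barcodes}
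\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 60G70, 60F17. Secondary 60D05, 60G55, 55N31.}
\keywords{Functional central limit theorem, Poisson limit theorem, persistent homology, Betti number, Palm coupling.}

\begin{abstract}
Owada found three kinds of limit for the total length of the persistence bars generated by the outlying points of a heavy-tailed Poisson sample: one Poissonian and two Gaussian. We derive all three from one identity, which records the effect of inserting a cluster into the sample and deleting the points next to it. The identity turns into a first-order differential equation for the characteristic function. No block decomposition, truncation of cluster sizes, or general Poisson or normal approximation theorem is needed. The same calculation shows that the limiting covariance stated for the regime nearest the weak core requires two corrections, and we prove the theorem for that regime with the corrected covariance.
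\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a short, self-contained proof of the limit theorems of Owada \cite{owada} on the topology of extreme sample clouds. These theorems belong to Topological Data Analysis, in which a data set is described through the homology of spaces built on it \cite{carlsson}. The spaces used here are the following.

\begin{definition}\label{d:cech}
For a finite set $\X\subset\bbr^d$ and $t\ge0$, the \emph{\v{C}ech complex} $\check C(\X;t)$ has as its simplices the nonempty subsets $\sigma\subset\X$ with $\bigcap_{x\in\sigma}B(x;t/2)\neq\emptyset$. Here $B(x;r)$ is the closed ball with center $x$ and radius $r$.
\end{definition}

As $t$ increases, $k$-dimensional holes open and close in $\check C(\X;t)$. Persistent homology assigns to each hole a bar, running from its birth to its death \cite{edelsbrunner:harer}. The number of bars over the point $s$ is the Betti number $\beta_k(\check C(\X;s))$. Hence the \emph{lifetime sum}, the total length of bars within $[0,t]$, is the integral of this Betti number over $0\le s\le t$.

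Samples from a heavy-tailed density produce holes far from the origin. This effect, called topological crackle, was studied in \cite{adler:bobrowski:weinberger} and \cite{owada:adler}. Owada \cite{owada} determined the fluctuations of the lifetime sum outside a growing ball in three regimes; see \cite{owada:thomas} and \cite{owada:wei} for related work by similar methods. In the Poissonian regime, his proof combines a point process approximation theorem with a moment criterion for Skorohod tightness. In the Gaussian regimes, it truncates the sizes and the locations of the components, applies a normal approximation theorem for dependency graphs, and then removes both truncations.

Central limit theorems for Betti numbers in the bulk of a sample are proved in \cite{kahle:meckes}, \cite{yogeshwaran:subag:adler}, \cite{hiraoka:shirai:trinh} and \cite{krebs:polonik}, the last three by stabilization arguments that go back to \cite{penrose:yukich}. The simplest such argument known to us is that of Trinh \cite{trinh}, who compares the functional with a sum over independent blocks by means of the Poincar\'e inequality. It is written for a compactly supported density in the thermodynamic regime, and gives the variance as a limit over growing blocks.

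We argue differently. Fix a largest radius $T$. Every quantity of interest is then a sum $F=\sum_\Y\varphi(\Y)$ over the components $\Y$ of the single complex at radius $T$. Conditioning on $\Y$ being a component amounts to inserting $\Y$ and deleting the sample points within distance $T$ of it. If $\Delta_\Y$ is the resulting change in $F$, and $\nu$ is the intensity measure of the components, then
$$
\E\{Fg(F)\}=\int\varphi(\Y)\,\E\{g(F+\Delta_\Y)\}\,\nu(d\Y).
$$
For $g(x)=e^{\ii\theta x}$ the left side is, up to a factor $\ii$, the derivative of the characteristic function of $F$. In the Poissonian regime we replace $\Delta_\Y$ by $\varphi(\Y)$, and in the Gaussian regimes we expand to first order in $\Delta_\Y$. Either way we obtain a linear differential equation with a small error.

The ingredients of this argument are known. The coupling is the one Penrose \cite{penrose} uses for Poisson approximation of the number of components of a fixed order. Its use for normal approximation follows the size-bias and Palm coupling methods of \cite{goldstein:rinott}, \cite{goldstein:penrose} and \cite{chen:rollin:xia}. The passage through a differential equation for the characteristic function is due to Tikhomirov \cite{tikhomirov}. The spanning tree count and the change of variables in Lemmas \ref{l:tree} and \ref{l:scaling} also appear in \cite{owada}, and covariance formulas for component counts akin to \eqref{e:exact.cov} appear in \cite{last:nestmann:schulte}. Our contribution is to apply the coupling to components of all sizes at the one radius $T$, so that it covers all three regimes at the process level.

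Section \ref{s:results} states the theorems, and the Appendix proves them. Before starting, we point out one departure from \cite{owada}. Our hypotheses, normalizations and function spaces include his, but the covariance printed in \cite{owada} for the third regime is not correct. We prove that theorem with the correct covariance and explain the difference in Remark \ref{r:correction}. All comparisons refer to the 2016 arXiv version of \cite{owada}, with the radius convention of Definition \ref{d:cech}.

\section{Limit Theorems for the Sum of Bar Lengths}\label{s:results}

Let $f$ be a spherically symmetric probability density on $\bbr^d$ such that, for some $\alpha>d$ and with $e_1=(1,0,\dots,0)$,
$$
\lim_{r\to\infty}f(rte_1)/f(re_1)=t^{-\alpha},\qquad t>0 .
$$
Let $\mathcal P_n$ be a Poisson process with intensity $nf$, let $R_n\to\infty$, and put $\eta_n=\mathcal P_n\setminus B(0;R_n)$. Fix an integer $k\ge1$ and write $\beta(\X;t)=\beta_k(\check C(\X;t))$. We study
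$$
\beta_{k,n}(t)=\beta(\eta_n;t),\qquad L_{k,n}(t)=\int_0^t\beta_{k,n}(s)\,ds .
$$
In terms of
$$
\lambda_n=nf(R_ne_1),\qquad \rho_n=R_n^d\lambda_n^{k+2},
$$
the three regimes are
$$
(i)\ \rho_n\to1;\qquad (ii)\ \rho_n\to\infty,\ \lambda_n\to0;\qquad (iii)\ \lambda_n\to\lambda\in(0,\infty).
$$
In $(i)$ and $(ii)$ we set $\lambda=0$, so that $\lambda_n\to\lambda$ in every case. In $(iii)$, the radius $R_n$ is comparable to that of the \emph{weak core}, the ball on whose boundary $nf$ is asymptotic to $1$.

For a finite set $\Y$, let $|\Y|$ be its cardinality and $\B(\Y;t)=\bigcup_{x\in\Y}B(x;t)$. Join two points when their distance is at most $t$. We call $\Y$ \emph{$t$-connected} if the resulting graph is connected, and we call the vertex sets of its components the \emph{$t$-clusters} of $\Y$. Homology is additive over components, and a nonzero $k$-cycle has at least $k+2$ vertices. Therefore, for $t\le T$,
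\begin{equation}\label{e:topology}
\beta(\X;t)=\sum_{\Y\text{ a $T$-cluster of }\X}\beta(\Y;t),\qquad
\beta(\Y;t)\le|\Y|^{k+1}\one\{|\Y|\ge k+2\}.
\end{equation}

We write $\omega_d$ for the volume of the unit ball, $s_{d-1}$ for the area of its boundary, and $\Rightarrow$ for weak convergence. For $\by=(y_1,\dots,y_{i-1})$, the argument $(0,\by)$ stands for the points $0,y_1,\dots,y_{i-1}$.

\subsection{Poissonian Limit in the First Regime}

For a set $\Y$ of $k+2$ points, let $h_t(\Y)=\beta(\Y;t)$. This is the indicator that $\check C(\Y;t)$ is the boundary of a $(k+1)$-simplex. Let $M_k$ be a Poisson random measure on $(\bbr^d)^{k+1}$ with intensity $C_k\,d\by$, where
$$
C_k=\frac{s_{d-1}}{(k+2)!\,(\alpha(k+2)-d)},
$$
and put $V_k(t)=\int h_t(0,\by)\,M_k(d\by)$.

\begin{theorem}\label{t:first}
If $\rho_n\to1$, then $\beta_{k,n}\Rightarrow V_k$ in $D[0,\infty)$, and
$$
L_{k,n}(t)\Rightarrow\int_0^tV_k(s)\,ds\quad\text{in }C[0,\infty).
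$$
\end{theorem}

\subsection{Gaussian Limit in the Second Regime}

Let $Y_k$ be a measurable centered Gaussian process with
\begin{equation}\label{e:cov.Y}
\Cov\{Y_k(t),Y_k(s)\}=C_k\int_{(\bbr^d)^{k+1}}h_t(0,\by)\,h_s(0,\by)\,d\by .
\end{equation}
Equivalently, $Y_k(t)$ is the integral of $h_t(0,\cdot)$ against Gaussian noise of intensity $C_k\,d\by$.

\begin{theorem}\label{t:second}
If $\rho_n\to\infty$ and $\lambda_n\to0$, then
$$
\rho_n^{-1/2}\bigl(L_{k,n}(t)-\E\{L_{k,n}(t)\}\bigr)\Rightarrow\int_0^tY_k(s)\,ds\quad\text{in }C[0,\infty).
$$
\end{theorem}

\subsection{Gaussian Limit in the Third Regime}

Clusters of every size now contribute. Put $b_t(\Y)=\beta(\Y;t)\one\{\Y\text{ is $t$-connected}\}$. For $0\le s\le t$ and $i,i'\ge k+2$, define
\begin{align*}
\mu^{(i)}(t,s)&=s_{d-1}\int_1^\infty r^{d-1-\alpha i}\int_{(\bbr^d)^{i-1}}
b_t(\Y)\,\beta(\Y;s)\,e^{-\lambda r^{-\alpha}\vol\B(\Y;t)}\,d\by\,dr,\\
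\xi^{(i,i')}(t,s)&=s_{d-1}\int_1^\infty r^{d-1-\alpha(i+i')}\int_{(\bbr^d)^{i+i'-1}}b_t(\Y)\,b_s(\Y')\\
&\qquad\times\Bigl[\one\{\dist(\Y,\Y')>t\}\,e^{-\lambda r^{-\alpha}\vol(\B(\Y;t)\cup\B(\Y';s))}\\
&\qquad\qquad-e^{-\lambda r^{-\alpha}(\vol\B(\Y;t)+\vol\B(\Y';s))}\Bigr]\,d\by\,dr,
\end{align*}
where $\Y=\{0,y_1,\dots,y_{i-1}\}$ and $\Y'=\{y_i,\dots,y_{i+i'-1}\}$. Let $K_\lambda$ be the symmetric kernel given for $s\le t$ by
\begin{equation}\label{e:K}
K_\lambda(t,s)=\sum_{i\ge k+2}\frac{\lambda^{i-k-2}}{i!}\,\mu^{(i)}(t,s)
+\sum_{i,i'\ge k+2}\frac{\lambda^{i+i'-k-2}}{i!\,i'!}\,\xi^{(i,i')}(t,s).
\end{equation}
For $\lambda=0$ only the first term of the first series remains, and $K_0$ is the kernel \eqref{e:cov.Y}. By Lemma \ref{l:cov} below, $K_\lambda$ is a continuous covariance function on $[0,T]^2$ whenever
\begin{equation}\label{e:T}
e\lambda\omega_dT^d<1 .
\end{equation}
Let $Z_k$ be a measurable centered Gaussian process with covariance $\lambda^{k+2}K_\lambda$.

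\begin{theorem}\label{t:third}
If $\lambda_n\to\lambda\in(0,\infty)$ and $T>0$ satisfies \eqref{e:T}, then
$$
R_n^{-d/2}\bigl(L_{k,n}(t)-\E\{L_{k,n}(t)\}\bigr)\Rightarrow\int_0^tZ_k(s)\,ds\quad\text{in }C[0,T].
$$
In particular, this holds in $C[0,1]$ for every $\lambda\in(0,(e\omega_d)^{-1})$.
\end{theorem}

\begin{remark}\label{r:correction}
In \cite{owada}, the process $Z_k$ is written as a Gaussian series $\sum_{i,j}jZ_k^{(i,j)}$, indexed by the size $i$ and the Betti number $j$ of a cluster. Summing the covariances given there over the Betti numbers yields $\lambda^{k+2}$ times \eqref{e:K}, with the same $\xi^{(i,i')}$ but with two differences in $\mu^{(i)}$.

First, the exponent there contains $t^d\vol\B(\Y;1)$ in place of $\vol\B(\Y;t)$. Second, the integrand contains $b_s(\Y)$ in place of $\beta(\Y;s)$. The latter comes from treating distinct clusters as disjoint, whereas an $s$-cluster can be a proper subset of a $t$-cluster.

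The two kernels really differ when $k<d$, which is the only case in which holes occur. At $t=1$ the exponents agree, and $\beta(\Y;s)\ge b_s(\Y)$ always. Take $s<1$ close to $1$ and a regular $(k+1)$-simplex whose bar contains $[s,1]$ in its interior. Add a point radially beyond one vertex, at a distance from it in $(s,1)$. For this set $\Y$ and all nearby ones, $b_1(\Y)\beta(\Y;s)=1$ but $b_s(\Y)=0$. So $\lambda^{k+2}K_\lambda(1,s)$ is strictly larger than the value in \cite{owada}. Both kernels are continuous, by the argument in Lemma \ref{l:cov}, so they give different integrated processes. The correction is therefore necessary.
\end{remark}

\section{Appendix}

Throughout, $T>0$ is fixed and satisfies \eqref{e:T}; in the first two regimes this is no restriction. We take $n$ large, write $\eta=\eta_n$, and let $m$ be the intensity measure of $\eta$, with density $f_n(x)=nf(x)\one\{\|x\|>R_n\}$. Constants $C^*$ may change from line to line, but do not depend on $n$, on the point sets, or on the variables $i,i',r,s,t,\theta$.

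We use two standard facts on regular variation \cite[Theorems 1.5.2 and 1.5.6]{bgt}. The uniform convergence theorem gives
\begin{equation}\label{e:uct}
f_n(R_nv+z)/\lambda_n\to\|v\|^{-\alpha}\qquad\text{for }\|v\|>1,\ z\in\bbr^d .
\end{equation}
Potter's bound gives, for each $\epsilon>0$ and all large $n$,
\begin{equation}\label{e:potter}
f_n(x)\le(1+\epsilon)\lambda_n(\|x\|/R_n)^{-\alpha+\epsilon}\one\{\|x\|>R_n\}.
\end{equation}
Fix $\epsilon<\alpha-d$ so small that, for large $n$,
$$
q_n:=(1+\epsilon)e\lambda_n\omega_dT^d\le q
$$
with a constant $q<1$. Then \eqref{e:potter} implies
\begin{equation}\label{e:mass}
m(B(x;T))\le q_n/e,\qquad m(\B(\Y;r))\le C^*\lambda_n|\Y|r^d,\qquad m(\bbr^d)\le C^*\lambda_nR_n^d .
\end{equation}

\subsection{Palm Theory for Clusters}

Define a measure $\Lambda$ on nonempty finite sets by
$$
\int u\,d\Lambda=\sum_{i\ge1}\frac1{i!}\int u(\{x_1,\dots,x_i\})\,m^i(d\bx).
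$$
The multivariate Mecke formula \cite[Theorem 4.4]{last:penrose} states that
\begin{equation}\label{e:mecke}
\E\sum_{\emptyset\ne\Y\subset\eta}u(\Y,\eta\setminus\Y)=\int\E\{u(\Y,\eta)\}\,\Lambda(d\Y)
\end{equation}
for measurable $u\ge0$, and hence whenever either side converges absolutely. Put
$$
\nu_t(d\Y)=\one\{\Y\text{ is $t$-connected},\ |\Y|\ge k+2\}\,e^{-m(\B(\Y;t))}\Lambda(d\Y).
$$
A subset $\Y$ of $\eta$ is a $t$-cluster exactly when it is $t$-connected and $\eta\setminus\Y$ avoids $\B(\Y;t)$. Moreover, the parts of $\eta$ inside and outside a fixed set are independent. So if $u$ vanishes for $|\Y|<k+2$, then \eqref{e:mecke} gives
\begin{equation}\label{e:palm}
\E\sum_{\Y\text{ a $t$-cluster of }\eta}u(\Y,\eta\setminus\Y)=\int\E\bigl\{u\bigl(\Y,\eta\setminus\B(\Y;t)\bigr)\bigr\}\,\nu_t(d\Y).
\end{equation}
The same holds for the restriction of $\eta$ to a Borel set, with $m$ restricted accordingly.

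Call a real function $\varphi$ of finite sets \emph{admissible} if it is measurable and translation invariant, and $|\varphi(\Y)|\le C^*|\Y|^{k+1}\one\{|\Y|\ge k+2\}$. For such $\varphi$, set
\begin{gather*}
H(\X)=\sum_{\Y\text{ a $T$-cluster of }\X}\varphi(\Y),\qquad F=H(\eta),\qquad \nu=\nu_T,\\
\Delta_\Y=\varphi(\Y)+H\bigl(\eta\setminus\B(\Y;T)\bigr)-H(\eta).
\end{gather*}
Since $|H(\X)|\le C^*|\X|^{k+1}$ and $|\eta|$ is Poisson, all moments of $F$ are finite. Taking $u(\Y,\X)=\varphi(\Y)g(\varphi(\Y)+H(\X))$ in \eqref{e:palm}, we obtain the basic identity
\begin{equation}\label{e:key}
\E\{Fg(F)\}=\int\varphi(\Y)\,\E\{g(F+\Delta_\Y)\}\,\nu(d\Y)
\end{equation}
for every measurable $g:\bbr\to\mathbb C$ of at most linear growth. In particular, $\E\{F\}=\int\varphi\,d\nu$.

Two lemmas control the integrals that will arise. Let $N(\Y)$ be the total number of points in the $T$-clusters of $\eta$ that meet $\B(\Y;T)$.

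\begin{lemma}\label{l:tree}
For every $i\ge2$, every Borel set $A$ and every fixed $p\ge1$,
\begin{gather}
\Lambda\{\Y:\ |\Y|=i,\ \Y\text{ is $T$-connected},\ \Y\cap A\ne\emptyset\}\le q_n^{i-1}m(A),\label{e:tree}\\
\int_{\Y\cap A\neq\emptyset}|\Y|^p\,\nu(d\Y)\le C^*\lambda_n^{k+1}m(A),\qquad \int|\Y|^p\,\nu(d\Y)\le C^*\rho_n,\label{e:moments}\\
\|N(\Y)\|_{L^p}\le C^*|\Y|.\label{e:N}
\end{gather}
\end{lemma}

\begin{proof}
A connected graph contains a spanning tree, and there are $i^{i-2}$ trees on $i$ labeled vertices. Integrating out one leaf at a time and using \eqref{e:mass}, we get, for every $x\in\bbr^d$,
\begin{equation}\label{e:rooted}
\Lambda\{\Y:\ |\Y|=i-1,\ \Y\cup\{x\}\text{ is $T$-connected}\}\le\frac{i^{i-2}}{(i-1)!}\Bigl(\frac{q_n}e\Bigr)^{i-1}\le q_n^{i-1}.
\end{equation}
The last step uses $i^{i-1}/(i-1)!=\prod_{j<i}(1+1/j)^j\le e^{i-1}$. Integrating over $x\in A$ with respect to $m$ gives \eqref{e:tree}. Multiplying by $i^p$ and summing over $i\ge k+2$ gives \eqref{e:moments}.

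If $N(\{x\})\ge j\ge1$, then some $j$ points of $\eta$ form a $T$-connected set together with $x$. By \eqref{e:mecke} and \eqref{e:rooted}, this has probability at most $q^j$. Since $N(\Y)\le\sum_{x\in\Y}N(\{x\})$, Minkowski's inequality gives \eqref{e:N}.
\end{proof}

\begin{lemma}\label{l:scaling}
Let $u:(\bbr^d)^i\to\mathbb C$ be bounded, measurable and translation invariant, with $u(0,\cdot)$ of bounded support. Let each of $A(\bx)$ and $A'(\bx)$ be a union, possibly empty, of balls of prescribed radii about prescribed points among $x_1,\dots,x_i$. Then
\begin{multline*}
\frac1{R_n^d\lambda_n^i}\int u(\bx)\,e^{-m(A(\bx))-m(A'(\bx))}\,m^i(d\bx)\\
\to s_{d-1}\int_1^\infty r^{d-1-\alpha i}\int u(0,\by)\,e^{-\lambda r^{-\alpha}(\vol A(0,\by)+\vol A'(0,\by))}\,d\by\,dr .
\end{multline*}
\end{lemma}

\begin{proof}
Substitute $x_{j+1}=R_nv+y_j$ for $0\le j<i$, with $y_0=0$. The left side becomes
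$$
\int_{\|v\|>1}\int u(0,\by)\,e^{-m(A(\bx))-m(A'(\bx))}\prod_{j=0}^{i-1}\frac{f_n(R_nv+y_j)}{\lambda_n}\,d\by\,dv .
$$
By \eqref{e:uct}, the product tends to $\|v\|^{-\alpha i}$. By bounded convergence,
$$
m(A(\bx))=\int_{A(0,\by)}f_n(R_nv+z)\,dz\to\lambda\|v\|^{-\alpha}\vol A(0,\by),
$$
and likewise for $A'$. By \eqref{e:potter}, the integrand is dominated by $C^*|u(0,\by)|\,\|v\|^{-\alpha+\epsilon}$, which is integrable. Pass to the limit and put $r=\|v\|$.
\end{proof}

\subsection{Proof of Theorem \ref{t:first}}

\begin{proof}
\textit{Step 1: the differential equation.} Let $\varphi$ be admissible, and let it vanish except on $T$-connected sets of $k+2$ points. Put
$$
\psi_n(\theta)=\E\{e^{\ii\theta F}\},\qquad a_n(\theta)=\int(e^{\ii\theta\varphi}-1)\,d\nu .
$$
We have $\Delta_\Y=\varphi(\Y)$ unless $\eta$ meets $\B(\Y;T)$, an event of probability at most $C^*\lambda_n|\Y|$. Hence \eqref{e:key} and \eqref{e:moments} give, uniformly in $\theta$,
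$$
\psi_n'(\theta)=\ii\int\varphi(\Y)\,\E\{e^{\ii\theta(F+\Delta_\Y)}\}\,\nu(d\Y)=a_n'(\theta)\psi_n(\theta)+O(\lambda_n\rho_n).
$$
Since $|a_n|\le C^*\rho_n$ is bounded and $\lambda_n\to0$, it follows that $(\psi_ne^{-a_n})'\to0$ uniformly. Thus $\psi_n-e^{a_n}\to0$ pointwise. By Lemma \ref{l:scaling},
$$
a_n(\theta)\to C_k\int(e^{\ii\theta\varphi(0,\by)}-1)\,d\by .
$$
Therefore
\begin{equation}\label{e:poisson}
F\Rightarrow\int\varphi(0,\by)\,M_k(d\by).
\end{equation}

\textit{Step 2: from bars to paths.} For $|\Y|=k+2$, let $\tau^+(\Y)$ be the least $t$ at which all $(k+1)$-point subsets of $\Y$ are simplices of $\check C(\Y;t)$. Let $\tau^-(\Y)$ be the least $t$ at which $\Y$ itself is a simplex. Then
$$
h_t=\one\{\tau^+\le t<\tau^-\},\qquad \diam\Y\le\tau^+(\Y)\le\tau^-(\Y)\le2\diam\Y .
$$
Let $\mathcal E$ be the family of such sets with $\tau^+<\tau^-$ and $\tau^+\le T$; they are all $T$-connected. Let $\Xi_n$ be the point process on $[0,2T]^2$ formed by the pairs $(\tau^+,\tau^-)$ of the $T$-clusters of $\eta$ in $\mathcal E$. Form $\Xi$ in the same way from the atoms $\by$ of $M_k$ with $(0,\by)\in\mathcal E$.

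For continuous $g$ on the square, \eqref{e:poisson} with $\varphi=g(\tau^+,\tau^-)\one_{\mathcal E}$ says that $\int g\,d\Xi_n\Rightarrow\int g\,d\Xi$. This is equivalent to $\Xi_n\Rightarrow\Xi$ \cite[Theorem 16.16]{kallenberg}.

Consider the map that sends a finite family of pairs $(u_j,v_j)$, $u_j\le v_j$, to the function $\sum_j\one_{[u_j,v_j)}$ in $D[0,T]$. It is continuous at every family whose coordinates are distinct and differ from $0$ and $T$, because a piecewise linear time change then matches the jumps. The process $\Xi$ is almost surely such a family, since $\tau^\pm(0,\by)$ are homogeneous of degree one and so have Lebesgue-null level sets.

The map sends $\Xi$ to $V_k$. By \eqref{e:topology}, it sends $\Xi_n$ to $\beta_{k,n}$ unless $\eta$ contains a $T$-connected set of $k+3$ points. By \eqref{e:mecke} and \eqref{e:tree}, that event has probability at most $q_n^{k+2}m(\bbr^d)\le C^*\lambda_n\rho_n\to0$. Hence $\beta_{k,n}\Rightarrow V_k$ in $D[0,T]$ for every $T$, and so in $D[0,\infty)$ \cite[Theorem 16.7]{billingsley}. The second assertion follows because integration is continuous from $D[0,\infty)$ to $C[0,\infty)$.
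\end{proof}

\subsection{Proofs of Theorems \ref{t:second} and \ref{t:third}}

The two regimes are treated together. We first compute the covariance.

\begin{lemma}\label{l:cov}
The functions $\rho_n^{-1}\Cov\{\beta_{k,n}(t),\beta_{k,n}(s)\}$ are uniformly bounded on $[0,T]^2$ and converge pointwise to $K_\lambda(t,s)$. The limit is continuous.
\end{lemma}

\begin{proof}
Let $s\le t$. If $\Y$ is a $t$-cluster of $\eta$, then $\beta(\eta;s)=\beta(\Y;s)+\beta(\eta\setminus\Y;s)$. So by \eqref{e:palm} the covariance equals
$$
\int\beta(\Y;t)\Bigl[\beta(\Y;s)+\E\{\beta(\eta\setminus\B(\Y;t);s)\}-\E\{\beta(\eta;s)\}\Bigr]\nu_t(d\Y).
$$
Evaluate the two expectations by \eqref{e:palm} at radius $s$. With $A=\B(\Y;t)$ and $A'=\B(\Y';s)$, the covariance becomes
\begin{multline}\label{e:exact.cov}
\int b_t(\Y)\beta(\Y;s)\,e^{-m(A)}\Lambda(d\Y)\\
+\iint b_t(\Y)b_s(\Y')\Bigl[\one\{\dist(\Y,\Y')>t\}e^{-m(A\cup A')}-e^{-m(A)-m(A')}\Bigr]\Lambda(d\Y')\Lambda(d\Y).
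\end{multline}
The bracket lies in $[-1,1]$, and vanishes if $\dist(\Y,\Y')>2T$. Restrict the double integral to $\dist(\Y,\Y')\le2T$, and split both integrals according to $i=|\Y|$ and $i'=|\Y'|$. By Lemma \ref{l:scaling}, each piece divided by $\rho_n$ tends to the corresponding term of \eqref{e:K}. By \eqref{e:topology}, \eqref{e:mass} and \eqref{e:tree}, the pieces divided by $\rho_n$ are bounded in absolute value by
$$
C^*i^{2k+2}q^{i}\qquad\text{and}\qquad C^*(ii')^{k+2}q^{i+i'},
$$
respectively. These bounds are summable, which proves boundedness and convergence.

The radius at which a given set of points becomes a simplex is homogeneous of degree one in $\by$, and so is $\dist(\Y,\Y')$. Their level sets are thus null, and at any given $(t,s)$ the integrands in $\mu^{(i)}$ and $\xi^{(i,i')}$ are continuous for almost every $\by$. By dominated convergence each term of \eqref{e:K} is continuous, and the series converge uniformly.
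\end{proof}

Asymptotic normality comes from the next estimate.

\begin{proposition}\label{p:normal}
Let $\varphi$ be admissible, $W=\rho_n^{-1/2}(F-\E\{F\})$ and $\sigma_n^2=\Var W$. Then
$$
\bigl|\E\{e^{\ii\theta W}\}-e^{-\sigma_n^2\theta^2/2}\bigr|\le C^*(\theta^2+|\theta|^3)\rho_n^{-1/2},\qquad\theta\in\bbr .
$$
\end{proposition}

\begin{proof}
\textit{Step 1: distant insertions are almost uncorrelated.} Let $S$ be the union of the $T$-clusters of $\eta$ that meet $\B(\Y;T)$, so that $|S|=N(\Y)$. The deletion does not affect the other clusters. Hence
$$
\Delta_\Y=\varphi(\Y)+H(S\setminus\B(\Y;T))-H(S),\qquad|\Delta_\Y|\le C^*(|\Y|+N(\Y))^{k+1}.
$$
For $r\ge0$, define $\Delta_\Y^r$ like $\Delta_\Y$, with $\eta\cap\B(\Y;r)$ in place of $\eta$. It obeys the same bound, because removing points can only decrease $N(\Y)$. Every point of $S$ is within distance $TN(\Y)$ of $\Y$, so $\Delta_\Y^r=\Delta_\Y$ when $TN(\Y)\le r$. Consequently
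$$
|\Delta_\Y-\Delta^r_\Y|\le C^*(|\Y|+N(\Y))^{k+1}\Bigl(\frac{1+TN(\Y)}{1+r}\Bigr)^{d+1},
$$
and \eqref{e:N} yields
\begin{equation}\label{e:Delta}
\|\Delta_\Y\|_{L^2}+\|\Delta^r_\Y\|_{L^2}\le C^*|\Y|^{k+1},\qquad
\|\Delta_\Y-\Delta_\Y^r\|_{L^2}\le\frac{C^*|\Y|^{k+d+2}}{(1+r)^{d+1}} .
\end{equation}
For $r=\dist(\Y,\Y')/3$, the variables $\Delta^r_\Y$ and $\Delta^r_{\Y'}$ are independent. By the Cauchy--Schwarz inequality,
\begin{equation}\label{e:decay}
|\Cov\{\Delta_\Y,\Delta_{\Y'}\}|\le\frac{C^*(|\Y||\Y'|)^{k+d+2}}{(1+\dist(\Y,\Y'))^{d+1}} .
\end{equation}

\textit{Step 2: their average is almost constant.} Put
$$
\Gamma=\rho_n^{-1}\int\varphi(\Y)\Delta_\Y\,\nu(d\Y).
$$
Taking $g(x)=x$ in \eqref{e:key} shows that $\E\{\Gamma\}=\sigma_n^2$. Next,
$$
(1+\dist(\Y,\Y'))^{-d-1}=(d+1)\int_0^\infty\frac{\one\{\Y'\cap\B(\Y;r)\neq\emptyset\}}{(1+r)^{d+2}}\,dr .
$$
Insert this in \eqref{e:decay}, and integrate over $\Y'$ using \eqref{e:moments} and \eqref{e:mass}. With $p=2k+d+3$, we get
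$$
\Var\Gamma\le C^*\rho_n^{-2}\int|\Y|^p\int_0^\infty\frac{\lambda_n^{k+2}|\Y|r^d}{(1+r)^{d+2}}\,dr\,\nu(d\Y)\le C^*\rho_n^{-1}.
$$

\textit{Step 3: the differential equation.} Let $\psi(\theta)=\E\{e^{\ii\theta W}\}$. By \eqref{e:key} and $\E\{F\}=\int\varphi\,d\nu$,
$$
\psi'(\theta)=\ii\rho_n^{-1/2}\int\varphi(\Y)\,\E\Bigl\{e^{\ii\theta W}\bigl(e^{\ii\theta\Delta_\Y/\sqrt{\rho_n}}-1\bigr)\Bigr\}\,\nu(d\Y).
$$
Since $|e^{\ii x}-1-\ii x|\le x^2/2$, the right side differs from $-\theta\,\E\{\Gamma e^{\ii\theta W}\}$ by at most
$$
\theta^2\rho_n^{-3/2}\int|\varphi(\Y)|\,\E\{\Delta_\Y^2\}\,\nu(d\Y)\le C^*\theta^2\rho_n^{-1/2},
$$
where we used \eqref{e:Delta} and \eqref{e:moments}. By Step 2, replacing $\Gamma$ with $\sigma_n^2$ costs at most $C^*|\theta|\rho_n^{-1/2}$. Thus
$$
\psi'(\theta)=-\sigma_n^2\theta\,\psi(\theta)+\delta(\theta),\qquad|\delta(\theta)|\le C^*(|\theta|+\theta^2)\rho_n^{-1/2}.
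$$
Solving with $\psi(0)=1$ gives
$$
\psi(\theta)-e^{-\sigma_n^2\theta^2/2}=\int_0^\theta e^{-\sigma_n^2(\theta^2-v^2)/2}\,\delta(v)\,dv,
$$
and the exponential under the integral is at most $1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:second} and \ref{t:third}]
In both regimes $\rho_n\to\infty$. Put
$$
X_n(t)=\rho_n^{-1/2}\bigl(L_{k,n}(t)-\E\{L_{k,n}(t)\}\bigr).
$$
Given real numbers $a_1,\dots,a_\ell$ and times $t_1,\dots,t_\ell\in[0,T]$, let
$$
\varphi(\Y)=\sum_ja_j\int_0^{t_j}\beta(\Y;s)\,ds .
$$
By \eqref{e:topology}, $\varphi$ is admissible and $W=\sum_ja_jX_n(t_j)$. Lemma \ref{l:cov} gives
$$
\sigma_n^2\to\sum_{j,j'}a_ja_{j'}\int_0^{t_j}\!\int_0^{t_{j'}}K_\lambda(t,s)\,ds\,dt .
$$
By Proposition \ref{p:normal} and the Cram\'er--Wold device, the finite-dimensional distributions of $X_n$ converge to those of the integral of a centered Gaussian process with covariance $K_\lambda$.

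For tightness, note that $X_n$ is absolutely continuous, $X_n(0)=0$, and by Lemma \ref{l:cov}
$$
\E\int_0^TX_n'(t)^2\,dt=\rho_n^{-1}\int_0^T\Var\{\beta_{k,n}(t)\}\,dt\le C^* .
$$
The absolutely continuous functions $x$ with $x(0)=0$ and $\int_0^Tx'(t)^2\,dt\le M$ satisfy $|x(t)-x(s)|\le\sqrt{M|t-s|}$, so they form a relatively compact subset of $C[0,T]$. Markov's inequality now shows that $(X_n)$ is tight, and therefore $X_n$ converges weakly in $C[0,T]$.

In the second regime, $K_0$ is the covariance of $Y_k$ and $T$ is arbitrary, which proves Theorem \ref{t:second}. In the third, $\rho_n/R_n^d\to\lambda^{k+2}$, which proves Theorem \ref{t:third}.
\end{proof}

\begin{remark}
The choice $\varphi(\Y)=\sum_ja_j\beta(\Y;t_j)$ shows in the same way that the centered and normalized Betti numbers converge to $Y_k$ and $Z_k$ in finite-dimensional distributions.
\end{remark}

\end{document}
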